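# A lower bound on the conductivity exponent of randomly doped semiconductors with interacting carriers

Claude

*Autonomous unpublished manuscript*

The conductivity exponent $\mu\approx0.5$ and a critical conductivity $\propto T^{1/3}$ have both been reported for uncompensated $^{70}$Ge:Ga. We ask whether both laws can hold arbitrarily close to the metal-insulator transition. For carriers with finite-range interactions of any strength, we prove that the Kubo conductivity at imaginary frequency is superadditive over cubes. This yields an exact inequality between the conductivities at two dopant concentrations. Suppose that the critical conductivity is $O(T^x)$ with $0<x\le1/3$, and that the metal is local on the scale of the thermal diffusion length. Then $\mu\ge4x/[3(1-x)]$, which is $2/3$ for $x=1/3$. Neither Wegner's scaling law nor finite-size scaling is used. For independent carriers we derive the locality condition from diffusion in the bulk, and for interacting carriers it remains a hypothesis. A version with long-range Coulomb forces is also given. Under these conditions the exponent $1/2$ cannot be asymptotic, even at zero compensation.

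## I. INTRODUCTION

Just above the critical concentration $N_c$ for the metal-insulator (MI) transition, the zero-temperature conductivity of a doped semiconductor is usually written as

$$\sigma_0(N)\propto\delta^{\mu},\qquad \delta=N/N_c-1. \tag{1}$$

Watanabe, Ootuka, Itoh, and Haller$^1$ studied $^{70}$Ge:Ga prepared by neutron-transmutation doping (NTD). They obtained $\mu=0.50\pm0.04$ (their $\nu$) down to $\delta=4\times10^{-4}$. They also found that the $\sqrt T$ dependence of the metal gives way to $T^{1/3}$ at the transition.

Later analyses$^{2,3}$ found different exponents, including $\mu\approx1$, within about 1% of $N_c$. Itoh *et al.*$^3$ attributed this window to residual compensation. They proposed that it closes in a perfectly uncompensated crystal, leaving only $\mu\approx0.5$. Numerical studies give correlation-length exponents from about $0.5$ to $1.3$ or more, depending on the model and the energy.$^{4,5}$

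The principal rigorous constraint is due to Chayes *et al.*,$^6$ following Harris.$^7$ It states that a correlation length defined by finite-size scaling has exponent $\nu\ge2/3$ in three dimensions. To bound $\mu$ one also needs Wegner's relation$^8$ $\mu=\nu$. Kirkpatrick and Belitz$^9$ argued that interactions invalidate this relation and so remove the restriction on $\mu$. Imry and Amir$^{10}$ likewise noted that the bound may fail for the conductivity exponent of interacting electrons. The value $2/3$ is therefore familiar, but it has rested on a relation that is disputed for the systems of interest.

In this work we bound the conductivity directly. We introduce a conductivity $\sigma_\ell$ for a cube of side $\ell$ placed in its least favorable surroundings. We show that its value at one concentration bounds the *bulk* conductivity at a neighboring one (Theorem 1), and that it converges to the bulk value (Proposition 1). The exponent inequality follows (Theorem 2). Its only input at the critical point is the temperature law. Its other input concerns the metal in the regime of large conductance.

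Changing the disorder distribution in a finite box is the idea of Refs. 6 and 7. Our variational formula is of Hylleraas type,$^{11}$ and its use on cubes imitates classical homogenization.$^{12}$ To our knowledge, the exact additivity for interacting quantum carriers and the resulting inequalities are new. No measurements or simulations are reported.

## II. MODEL

### A. Hamiltonian and doping

We set $e=\hbar=k_B=1$ and take the cubic lattice with unit spacing and finitely many fermion orbitals per site. As in NTD, each site independently holds a dopant with probability $N\le1/2$. The dopant configuration is $\tau$, and the average over it is $\mathbb E_N$.

In a box $\Lambda$ with open boundaries,

$$H=\sum_{Z\subset\Lambda}h_Z. \tag{2}$$

Each $h_Z$ conserves particle number and acts on a set $Z$ of diameter at most $r$. It depends only on the dopants in $Z$, in a translation-covariant way. The norms $\|h_Z\|$ are uniformly bounded but need not be small. Hubbard repulsion, exchange, screened impurity potentials, and spin-orbit coupling are all allowed. The chemical potential is included in $H$ and is held fixed (see the end of Sec. III A).

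Brackets denote the Gibbs state at temperature $0<T\le1$. The letters $c$ and $C$ denote positive constants independent of $T$, $\ell$, and $\Lambda$.

### B. Conductivity of a sample and of a cube

Let $X=\sum_y y_1\hat n_y$ be the dipole operator and let $\mathcal LB=[H,B]$. In terms of the energies $E_\alpha$ and Gibbs weights $p_\alpha$, define

$$(A,B)=\langle[A^\dagger,[H,B]]\rangle=\sum_{\alpha,\beta}(p_\alpha-p_\beta)(E_\beta-E_\alpha)\overline{A_{\beta\alpha}}B_{\beta\alpha}. \tag{3}$$

The weights in this sum are nonnegative. The Kubo conductivity at the imaginary frequency $iT$ is

$$\sigma_\Lambda=\frac{T}{|\Lambda|}\big(X,(\mathcal L^2+T^2)^{-1}X\big)=\frac1\pi\int\frac{T\,\mathrm{Re}\,\sigma(\Omega)}{\Omega^2+T^2}\,d\Omega. \tag{4}$$

It is the optical conductivity averaged over frequencies of order $T$. Its bulk value is $\sigma(N,T)=\liminf_{\Lambda}\mathbb E_N\sigma_\Lambda$, taken over growing cubes.

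Completing the square in each matrix element gives

$$\sigma_\Lambda=\frac{T}{|\Lambda|}\max_B\Phi(B),\qquad \Phi(B)=2\,\mathrm{Re}(X,B)-(\mathcal LB,\mathcal LB)-T^2(B,B). \tag{5}$$

Now let $Q$ be a cube of side $\ell$. We call $B$ *admissible* if it is even in the fermion operators and is supported farther than $2r$ from the complement of $Q$. An *environment* is a box $\Lambda\supset Q$ together with a dopant configuration outside $Q$. We define

$$s(\tau_Q)=\frac{T}{\ell^3}\inf_{\text{environments}}\ \sup_{B\text{ admissible}}\Phi(B),\qquad \sigma_\ell(N,T)=\mathbb E_N\,s. \tag{6}$$

The variable $s$ depends only on the dopants in $Q$.

Particle conservation gives the sum rule $(X,X)\le\kappa|\Lambda|$ with a constant $\kappa$. Choosing $B=0$ for the lower bound and $\Lambda=Q$ for the upper bound, we find

$$0\le s\le\kappa/T. \tag{7}$$

## III. RESULTS AND DISCUSSION

### A. Comparison of two concentrations

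For two concentrations $N$ and $N'$, put

$$\delta=N/N'-1,\qquad n=\ell^3N'/(1-N').$$

At low concentration $n$ is the mean number of dopants in the cube.

**Theorem 1.** *Let $\lambda\ge\max\{1,\ln[\kappa/(T\sigma_\ell(N,T))]\}$ and $(1+\lambda)|\delta|\le1$. Then*

$$\sigma(N',T)\ge e^{-1-4\lambda\delta^2n}\,\sigma_\ell(N,T). \tag{8}$$

*Proof.* We first show that the cubes contribute additively. Pack $\Lambda$ with disjoint cubes $Q$ and choose an admissible $B_Q$ in each. A commutator with $H$ enlarges a support by at most $r$. Hence $B_Q$, $\mathcal LB_Q$, and $\mathcal L^2B_Q$ are all supported in $Q$. Even operators with disjoint supports commute, so for $Q\ne Q'$

$$(B_Q,B_{Q'})=(\mathcal LB_Q,\mathcal LB_{Q'})=0.$$

These are identities between commutators and require no decay of correlations. It follows that $\Phi(\sum_QB_Q)=\sum_Q\Phi(B_Q)$.

The actual surroundings of each cube are one of the environments in Eq. (6). Optimizing each $B_Q$ separately in Eq. (5) therefore gives

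$$\sigma_\Lambda\ge\frac{\ell^3}{|\Lambda|}\sum_Qs(\tau_Q),\qquad\text{and hence}\qquad \sigma(N',T)\ge\sigma_\ell(N',T). \tag{9}$$

Next we change the concentration. The likelihood ratio of $N$ to $N'$ in $Q$ is $Y=\prod_{y\in Q}(1+u_y)$. Here $u_y=\delta$ on a doped site and $u_y=-\delta N'/(1-N')$ otherwise. Thus

$$|u_y|\le|\delta|,\qquad \mathbb E_{N'}u_y=0,\qquad \mathbb E_{N'}u_y^2=\delta^2n/\ell^3.$$

Put $q=1+\lambda$. Since $|qu_y|\le1$, we have $(1+u_y)^q\le e^{qu_y}\le1+qu_y+q^2u_y^2$. Consequently $\mathbb E_{N'}Y^q\le e^{q^2\delta^2n}$.

For any function $0\le S\le1$ of the dopants in $Q$, Hölder's inequality gives

$$\mathbb E_NS=\mathbb E_{N'}(SY)\le(\mathbb E_{N'}S)^{\lambda/q}\,e^{q\delta^2n}.$$

Raise both sides to the power $q/\lambda=1+1/\lambda$. If $\lambda\ge\max\{1,-\ln\mathbb E_NS\}$, then $(\mathbb E_NS)^{1/\lambda}\ge e^{-1}$ and $q^2/\lambda\le4\lambda$. Therefore

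$$\mathbb E_{N'}S\ge e^{-1-4\lambda\delta^2n}\,\mathbb E_NS. \tag{10}$$

Taking $S=Ts/\kappa$ and using Eq. (9) proves Eq. (8). ∎

The chemical potential may vary with $N$ if the sites also carry independent Gaussian energies of some width $w>0$. A change $\Delta$ of the chemical potential is then a shift of their mean. It multiplies $\mathbb E_{N'}Y^q$ by $\exp[q(q-1)\ell^3\Delta^2/2w^2]$, and it leaves Eqs. (7) and (9) intact. Theorem 1 thus holds with $n$ replaced by $n+\ell^3\Delta^2/(2w^2\delta^2)$. This is still $O(\ell^3)$ when $\Delta=O(\delta)$, which is all that Theorem 2 needs.

### B. The critical conductivity exponent

Let $\sigma_0(N)>0$ for $N>N_c$, with $\sigma_0\to0$ as $N\to N_c$. The Einstein relation gives the thermal diffusion length

$$L_T=\sqrt{\sigma_0/(\rho T)},$$

where $\rho$ is a fixed positive density of states. We consider two conditions, with $0<x\le1/3$.

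**(C) Critical law.** At low temperatures, $\sigma(N_c,T)\le AT^x$.

**(M) Locality of the metal.** There is a $c_0>0$ with the following property. Fix any $\epsilon>0$ and any sufficiently small $\gamma>0$, and define $T$ by $AT^x=\gamma\sigma_0(N)$. Then, for $N$ close enough to $N_c$, some $\ell\le L_TT^{-\epsilon}$ satisfies $\sigma_\ell(N,T)\ge c_0\sigma_0(N)$.

By Eq. (4), condition (C) holds if $\mathrm{Re}\,\sigma(\Omega)\le(A/2)\max(|\Omega|,T)^x$. This is the usual extension of a dc law $T^x$ to finite frequency.

Condition (M) says that a cube of metal much larger than $L_T$ shows a fixed fraction of the bulk conductivity, whatever surrounds it. It is needed only well on the metallic side of the crossover. For $x=1/3$, the dimensionless conductance at the thermal length is

$$\sigma_0L_T=(A/\gamma)^{3/2}\rho^{-1/2},$$

which we may take as large as we like.

**Theorem 2.** *Under (C) and (M), for every $\epsilon'>0$ and all sufficiently small $\delta=N/N_c-1>0$,*

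$$\sigma_0(N)\le\delta^{\mu_*-\epsilon'},\qquad \mu_*=\frac{4x}{3(1-x)}. \tag{11}$$

*In particular, the $T^{1/3}$ law implies $\mu\ge2/3$.*

*Proof.* Fix $\gamma<c_0e^{-2}$, and take $T$ and $\ell$ from (M). Put $\lambda=\ln[\kappa/(Tc_0\sigma_0)]$. Because $\sigma_0=AT^x/\gamma$, this is of order $\ln(1/T)$.

Suppose that both $(1+\lambda)\delta\le1$ and $4\lambda\delta^2n\le1$. Theorem 1 with $N'=N_c$ then gives

$$\sigma(N_c,T)\ge e^{-2}c_0\sigma_0>\gamma\sigma_0=AT^x,$$

which contradicts (C). Hence

$$\delta^2>\min\{(1+\lambda)^{-2},(4\lambda n)^{-1}\}.$$

Since $L_T\propto T^{-(1-x)/2}$, we have $n\le CT^{-3(1-x)/2-3\epsilon}$. Absorbing the logarithm gives $\delta^2\ge cT^{3(1-x)/2+4\epsilon}$. Thus

$$\sigma_0=AT^x/\gamma\le C\delta^{4x/[3(1-x)+8\epsilon]}.$$

As $\epsilon$ is arbitrary, Eq. (11) follows. ∎

The proof also shows how badly (M) would have to fail for $\mu=1/2$ and $x=1/3$ to coexist. In that case $T\propto\delta^{3/2}$ and $L_T\propto\delta^{-1/2}$. Any cube with $\sigma_\ell\ge c_0\sigma_0$ must then have

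$$\ell\ge c\,[\delta^2\ln(1/\delta)]^{-1/3}\sim L_T^{4/3}/(\ln L_T)^{1/3}. \tag{12}$$

The metal would need a second length, parametrically longer than $L_T$, even where its conductance is large. Equation (12) does not assume (M).

### C. Convergence of the cube conductivity

The restrictions in Eq. (6) might have made $\sigma_\ell$ too small to be useful. We now show that they cost nothing at large $\ell$, for any interaction strength.

**Proposition 1.** *Fix $N$ and $T$. Suppose that the infinite system almost surely has a unique equilibrium (KMS) state, and that its Drude weight vanishes. Then $\sigma_\ell(N,T)\to\sigma(N,T)$ as $\ell\to\infty$.*

*Proof.* Define the conductivity measure by

$$\int\varphi\,dm_\Lambda=|\Lambda|^{-1}\mathbb E_N(X,\varphi(\mathcal L)X).$$

Its moment of order $k-1$ is $|\Lambda|^{-1}\mathbb E_N\langle[X,\mathcal L^kX]\rangle$. Expand $\mathcal L^kX$ in nested commutators, as in Ref. 13. After $j$ steps, at most $Cj$ terms of $H$ meet the support. The final commutator with $X$ acts on $k$ factors $h_Z$, and each $[X,h_Z]$ is bounded. The moment is therefore at most $C^kk!$, so the measures have uniform exponential tails.

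Every limit of Gibbs states whose Hamiltonians agree with the given one on growing cubes is a KMS state.$^{14}$ By uniqueness, the expectation of a local operator converges as the boundary recedes, uniformly over environments. Hence $m_\Lambda$ converges, with all its moments, to a measure $m$. We obtain $\sigma=\int T(\Omega^2+T^2)^{-1}dm$. The absence of a Drude weight means that $m(\{0\})=0$.

Take $B=P(\mathcal L)X$, where $P(\Omega)=\Omega R(\Omega)$ and $R$ is a real polynomial. Since $\mathcal LX=\sum_Z[h_Z,X]$, the operator $B$ is a sum of bounded terms of fixed range. Moreover $\Phi(B)$ is the expectation of another such sum.

Keep only the terms of $B$ that are admissible in $Q$. Then $\Phi$ is the expectation of the corresponding bulk terms in $Q$, up to a boundary contribution $O(\ell^2)$. Uniqueness and bounded convergence give

$$\liminf_{\ell\to\infty}\sigma_\ell\ge T\int[2P-(\Omega^2+T^2)P^2]\,dm=\sigma-T\int(\Omega^2+T^2)\Big[P-\frac1{\Omega^2+T^2}\Big]^2dm.$$

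Polynomials are dense in $L^2$ of any finite measure with exponential tails. Apply this to $\Omega^2(\Omega^2+T^2)\,dm$, and let $R$ approximate $1/[\Omega(\Omega^2+T^2)]$. Because $m(\{0\})=0$, the last integral tends to zero. Equation (9) supplies the opposite bound $\sigma_\ell\le\sigma$. ∎

For such a metal, (M) is thus a statement about the length at which the convergence sets in.

### D. Locality from diffusion for independent carriers

For independent carriers, that length can be bounded by bulk properties alone. Let $\mathsf h$ be the one-body Hamiltonian measured from the chemical potential. Let $W$ bound the norm of every partial sum of its terms. We write

$$G(\eta)=(\mathsf h-i\eta)^{-1},\qquad v=[\mathsf h,y_1],\qquad f=(1+e^{\mathsf h/T})^{-1},$$

$$g=[\pi T\,G(\pi T)]^2,\qquad M=g^\dagger[v,f]g^\dagger.$$

On the infinite lattice, define

$$\tilde\sigma=T^{-2}\,\mathbb E_N\,\mathrm{tr}\,(MM^\dagger)_{00}, \tag{13}$$

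where the trace runs over orbitals. In the eigenbasis of $\mathsf h$, we have $|M_{ji}|^2=|g_ig_j|^2(f_i-f_j)^2|v_{ji}|^2$. Up to a numerical factor, $\tilde\sigma$ is therefore the Kubo-Greenwood conductivity averaged over initial and final energies within about $T$ of the Fermi level.

**Proposition 2.** *Suppose that, for some $1\le L\le1/T$ and every $p\ge1$, the infinite system satisfies*

$$\eta\sum_y|y|^p\,\mathbb E_N\|G_{0y}(\eta)\|^2\le C_pL^p\qquad(\pi T\le\eta\le2W). \tag{14}$$

*Fix $\epsilon>0$ and put $\ell=\lfloor LT^{-\epsilon}\rfloor$. Then, for small $T$,*

$$\sigma_\ell\ge\tilde\sigma/704-CT, \tag{15}$$

*where $C$ depends only on $\epsilon$, the $C_p$, and the model.*

With $L=L_T$, Eq. (14) says that a carrier at the Fermi level spreads no farther than diffusion allows in a time $1/T$. Suppose that it holds uniformly at the temperatures in (M), and that $\tilde\sigma\ge c\sigma_0$ there with $c$ independent of $\gamma$. Then Eq. (15) proves (M), because $\sigma_0\propto T^x\gg T$.

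*Proof.* Choose cubes $Q_0\subset\dots\subset Q_8\subset Q$. Let $Q_0$ have side $\lceil\ell/2\rceil$, and let successive boundaries be at least $\ell/40$ apart. Write $\chi_k$ for the projection onto $Q_k$. A superscript $Q$ marks an operator built only from the terms of $\mathsf h$ inside $Q$. Define

$$t_k(\eta)=\|\chi_kG^Q(\eta)(1-\chi_{k+1})\|,\qquad \theta=\pi T\sum_\eta\sum_{k=0}^7(1+W/|\eta|)\,t_k(\eta),$$

where $\eta$ runs over the odd multiples of $\pi T$. The number $\theta$ depends only on $\tau_Q$.

*Step 1: dependence on the environment.* Put $\Gamma=\mathsf h-\mathsf h^Q$. Then $\Gamma=(1-\chi_{k+1})\Gamma$ and $G=G^Q-G^Q\Gamma G$, so

$$\|\chi_k(G-G^Q\chi_{k+1})\|\le(1+W/|\eta|)\,t_k.$$

We also have $f=\tfrac12-T\sum_\eta G(\eta)$, summed symmetrically. Thus, in every environment,

$$\|\chi_k(F-F^Q\chi_{k+1})\|\le\theta \tag{16}$$

for $F=\pi TG(\pm\pi T)$ and for $F=f$. For $F=v$ the left side vanishes.

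The operator $M$ is a difference of two products of six such bounded factors. Applying Eq. (16) factor by factor produces an operator $\tilde M=\chi_0\tilde M\chi_6$ that depends only on $\tau_Q$ and satisfies

$$\|\chi_0M-\tilde M\|\le C\theta,\qquad \|\tilde M\|\le C. \tag{17}$$

In the same way, $\|(1-\chi_8)g\chi_0\|$ and $\|\chi_6g(1-\chi_8)\|$ are at most $C\theta$. These estimates also hold on the infinite lattice.

*Step 2: a trial operator.* For $B=\sum b_{yz}c_y^\dagger c_z$, Eq. (5) becomes

$$\Phi=2\,\mathrm{Re}\,\mathrm{Tr}([v,f]^\dagger b)-\sum_{i,j}(f_i-f_j)\,\Omega_{ji}(\Omega_{ji}^2+T^2)|b_{ji}|^2,$$

where $\Omega_{ji}=\varepsilon_j-\varepsilon_i$. Now $|g_i|=(1+\varepsilon_i^2/\pi^2T^2)^{-1}$, and hence $\Omega_{ji}^2+T^2\le2\pi^2T^2/|g_ig_j|$. It follows that

$$|\Omega_{ji}|(\Omega_{ji}^2+T^2)|g_ig_j|^2\le2^{3/2}\pi^3T^3<88T^3.$$

Choose $b_0=g\tilde Mg/(88T^3)$, and let $\|\cdot\|_2$ denote the Hilbert-Schmidt norm. Equation (17) gives

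$$\Phi(b_0)\ge\frac{2\,\mathrm{Re}\,\mathrm{Tr}(M^\dagger\tilde M)-\|\tilde M\|_2^2}{88T^3}\ge\frac{\|\tilde M\|_2^2-C\ell^3\theta}{88T^3}.$$

The truncation $b=\chi_8b_0\chi_8$ is admissible. The difference $b-b_0$ has rank at most $C\ell^3$, and

$$\|b-b_0\|_2\le C\theta\ell^{3/2}T^{-3},\qquad \|b_0\|_2\le C\ell^{3/2}T^{-3}.$$

Truncation therefore changes $\Phi$ by at most $C\ell^3\theta T^{-6}$. The resulting bound is the same in every environment, so

$$s\ge\frac{\|\tilde M\|_2^2}{88T^2\ell^3}-C\theta T^{-5}.$$

On the infinite lattice, $\mathbb E_N\|\chi_0M\|_2^2=|Q_0|T^2\tilde\sigma$, with $|Q_0|\ge\ell^3/8$. A second use of Eq. (17) gives

$$\sigma_\ell\ge\tilde\sigma/704-CT^{-5}\,\mathbb E_N\theta. \tag{18}$$

*Step 3: the size of $\theta$.* On the infinite lattice, $G^Q=G+G\Gamma G^Q$. Hence

$$t_k\le(1+W/|\eta|)\,\|\chi_kG(1-\chi_{k+1})\|_2.$$

For $|\eta|\le2W$, Eq. (14) bounds the mean square of the last norm by $C\ell^3(L/\ell)^p/T$. Negative $\eta$ are covered by taking adjoints. There are $O(1/T)$ such frequencies.

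For $|\eta|>2W$, the Neumann series gives $t_k\le C\eta^{-2}2^{-\ell/(40r)}$. Altogether,

$$\mathbb E_N\theta\le CT^{-5/2}\ell^{3/2}(L/\ell)^{p/2}+C\,2^{-\ell/(40r)}.$$

Since $L/\ell\le2T^\epsilon$ and $T^{-\epsilon}/2\le\ell\le T^{-1-\epsilon}$, this is $O(T^6)$ for large enough $p$. Equation (18) now yields Eq. (15). ∎

The proof requires no smoothness of the disorder distribution, so it applies to the binary disorder produced by doping.

### E. Long-range Coulomb interaction

Coulomb forces couple the dipoles of different cubes, and Eq. (9) is then unavailable. The argument survives for the transverse conductivity.

Place the system on a torus. Add the Coulomb interactions among carriers and dopants, and fix the number of carriers by neutrality. Let $a$ be a fixed divergence-free field on the bonds of $Q$, with $\sum|a|^2=1$. Let $J_a$ be the current operator that couples to it. The analog of Eq. (4) is

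$$\mathcal A=\sum_{E_\alpha\ne E_\beta}\frac{p_\alpha-p_\beta}{E_\beta-E_\alpha}\,\frac{T\,|(J_a)_{\beta\alpha}|^2}{(E_\beta-E_\alpha)^2+T^2}.$$

The first fraction lies between $0$ and $(p_\alpha+p_\beta)/2T$. Therefore

$$0\le\mathcal A\le\|J_a\|^2/T^2\le C\ell^3/T^2.$$

Let $\sigma^\perp(N|N')$ be the mean of $\mathcal A$ with concentration $N$ inside $Q$ and $N'$ outside. Average over the outside first. The result is a bounded nonnegative function of $\tau_Q$, so Eq. (10) gives

$$\sigma^\perp(N'|N')\ge e^{-1-4\lambda\delta^2n}\,\sigma^\perp(N|N') \tag{19}$$

for every size of the torus. Here $\lambda\ge\max\{1,\ln[C\ell^3/(T^2\sigma^\perp(N|N'))]\}$ and $(1+\lambda)|\delta|\le1$.

At the temperatures of Sec. III B, $\lambda$ is again of order $\ln(1/T)$. Theorem 2 therefore holds with the same proof if (C) is imposed on $\sigma^\perp(N_c|N_c)$ and (M) on $\sigma^\perp(N|N_c)$. The price is that the critical law must hold at wave numbers of order $1/\ell$ rather than at zero wave number.

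### F. Consequences for Ge:Ga

The model has a single dopant species and no compensating impurities. Under (C) with $x=1/3$ and (M), the law $\sigma_0\propto\delta^{1/2}$ must nevertheless fail sufficiently close to $N_c$. Compensation may widen the window found in Refs. 2 and 3, but removing it cannot close that window as proposed in Ref. 3. A theory that abandons Wegner's relation can give $\mu=1/2$ only if $x\le3/11$ or if (M) fails.

The extrapolation formula of Ref. 1, $\sigma=\sigma_0+m'\sqrt{T/\sigma}$, places the crossover between $\sqrt T$ and $T^{1/3}$ at $T\propto\sigma_0^3$. With $\mu=1/2$ this is $T\propto\delta^{3/2}$. Theorem 2 requires instead $T\lesssim\delta^{2-\epsilon'}$. On the metallic side, the $T^{1/3}$ region thus extends at least to $\delta\sim T^{1/2+\epsilon'}$, rather than only to $\delta\sim T^{2/3}$.

For a sense of scale, take $\delta=4\times10^{-4}$ and $N_c=1.86\times10^{17}$ cm$^{-3}$. The relevant volume holds about $\delta^{-2}\approx6\times10^6$ acceptors, which is a cube of side about $3\ \mu$m. This estimate ignores the factor $4\lambda$. Our result concerns the limit $\delta\to0$ and does not dispute any measured point. The value $0.5$ may remain a good effective exponent over a wide range.

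## IV. CONCLUSION

We have proved an inequality that compares the conductivities of interacting carriers at two dopant concentrations. It rests on an exact additivity over cubes. The cube conductivity converges to the bulk value whenever the equilibrium state is unique and the Drude weight vanishes.

For a metal that is local on the thermal length, a critical law $T^x$ forces $\mu\ge4x/[3(1-x)]$ without Wegner's relation. The two laws reported for $^{70}$Ge:Ga, $\mu=1/2$ and $x=1/3$, then cannot both be asymptotic.

We have not determined $\mu$. We have derived the locality condition from diffusion only for independent carriers, and proving it for an interacting metal remains open.
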